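# The extension problem for symmetric bundles over semisimple symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric bundle over a symmetric space has an underlying homogeneous bundle. Bertram and Didry asked which homogeneous bundles arise in this way, and how often. We treat both questions for complex bundles of any rank over semisimple spaces. A homogeneous bundle becomes symmetric after adding a trivial bundle if and only if its weight multiplicities have an explicit partial Weyl symmetry. Our main theorem says that an irreducible symmetric bundle over a simple space is determined by its underlying homogeneous bundle, which is in general highly reducible, apart from exceptions that we list completely. They are finite in number unless the space has constant curvature.

**AMS subject classification:** 17A40, 17B10, 53C35

**Keywords:** symmetric bundle, Lie triple system, homogeneous bundle, uniqueness of branching

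## Introduction

A representation of a group $G$ can be restricted to a subgroup $H$, and one may ask how much is lost. When $H$ is the fixed group of an involution, there is a more drastic operation: if the representation $W$ carries a compatible involution, one may keep only its $-1$-eigenspace $W^-$. This operation governs the *symmetric bundles* of Bertram and Didry [BD07]. These are vector bundles $F\to M$ whose total space is a symmetric space, with a fiberwise linear product covering that of $M$. Infinitesimally they are the modules over the Lie triple system of $M$.

Every symmetric bundle over $M=G/H$ is a homogeneous bundle. The *extension problem* of [BD07, 1.10] asks *which homogeneous bundles carry a symmetric structure, and how many such structures there are.* It is shown there, by means of Jordan triple systems, that a tangent bundle may carry more than one. Here we consider arbitrary homogeneous bundles over semisimple spaces.

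After some preparation (Chapter 1) we solve the existence problem stably. The only obstruction is that certain Weyl conjugate weights must have equal multiplicities (Theorem 2.2). The proof also describes the structures on a given bundle as the integer solutions of a finite system of linear inequalities (Corollary 2.3).

Uniqueness lies deeper. For every $W$, the modules $(S^2W)^-$ and $(\Lambda^2W)^-$ both restrict to $W^+\otimes W^-$, so uniqueness fails on every space. For most spaces of equal rank these identities generate all relations (Theorem 5.4). Nevertheless, *irreducible symmetric bundles are almost always determined by their underlying homogeneous bundles.* Our main result (Theorem 3.2) lists all exceptions on all simple spaces, and Theorem 7.1 extends it to products. The list contains a bundle of rank 144 on the Cayley plane, and the bundle $S^2TM$ on the four spaces attached to cubic Jordan algebras. The proof reduces to four cases (Chapter 4), which are settled in equal rank (Chapter 5) and in unequal rank (Chapter 6).

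The closest earlier results concern the restriction of whole representations. Rajan [Ra04] proved unique factorization of tensor products, and Nadimpalli and Pattanayak [NP22], [NP26] proved the analogous statement for the other outer involutions. Their results amount to Lemma 4.6 below, and the induction over subdiagrams that we use goes back to these papers. Dynkin [Dy52] determined the irreducible symmetric and exterior squares, which account for one row of our list. For compact $M$, the map $gH\mapsto gW^-$ is totally geodesic with values in a Grassmannian. Such maps are studied through vector bundles by Nagatomo [Na]. In that language, we determine when the pulled-back homogeneous bundle remembers an irreducible map.

## 1. Symmetric bundles and graded modules

**1.1. Conventions.** Let $M$ be a connected, simply connected, semisimple symmetric space over $\mathbb R$ or $\mathbb C$. Vector bundles are complex of finite rank, and holomorphic if $M$ is complex. Let $\mathfrak m$ be the Lie triple system of $M$, complexified if $M$ is real. We call $M$ *simple* if $\mathfrak m$ is. This includes all non-flat irreducible Riemannian symmetric spaces.

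Let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be the standard imbedding, with involution $\sigma$ and $\mathfrak h=[\mathfrak m,\mathfrak m]$. Let $G$ be the simply connected complex group and $H=G^\sigma$, which is connected. We name spaces by $G/H$, up to coverings. Thus the *sphere* $\mathbb S^n=SO_{n+1}/SO_n$, $n\ge2$, stands for all spaces of constant non-zero curvature. The group $Sp_n$ has rank $n$, and roots are numbered as in Bourbaki. Dimensions of irreducible $\mathfrak g$-modules are computed by Weyl's formula.

By [BD07, Theorem 3.4], symmetric bundles are equivalent to $\mathfrak m$-modules. The underlying homogeneous bundle is given by the action of $\mathfrak h$.

**1.2. Graded modules.** A *graded module* is a finite-dimensional $G$-module $W$ with an involution $\tau$ such that $\tau g\tau=\sigma(g)$. Its eigenspace $W^-$ is an $\mathfrak m$-module through the operators $XY$, for $X,Y\in\mathfrak m$. Every $\mathfrak m$-module arises in this way ([Ha61], [BD07, Lemma 3.3]).

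Discard the $G$-invariant vectors of $W^+$. Then $W^+=\mathfrak mW^-$ by complete reducibility, and $W^+$ embeds in $\operatorname{Hom}(\mathfrak m,W^-)$. So $W$ is recovered from the $\mathfrak m$-module $W^-$. In particular, $\mathfrak m$-modules are completely reducible, and they are rational $H$-modules. We write

$$V\sim V'$$

if $V$ and $V'$ are isomorphic *as $H$-modules*.

**1.3. The folded diagram.** Choose a $\sigma$-stable maximal torus and Borel subgroup $T\subset B$, with weight lattice $P$, root lattice $Q$ and Weyl group $\mathcal W$. The $\sigma$-orbits of simple roots are called *nodes*. A node is *fixed* or *double*.

The torus $T^\sigma$ is maximal in $H$ and has character group $X=P/(1-\sigma)P$. A bar denotes restriction to it, and this is injective on $P^\sigma$. The $\bar\alpha_i$, one for each node, are the simple roots of a root system with Weyl group $\mathcal W_0=\mathcal W^\sigma$. They define the order on $X$ and the *folded diagram*. Outer involutions fold $A_{2n-1},A_{2n},D_{n+1},E_6$ to $C_n,B_n,B_n,F_4$.

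We say that $M$ has *equal rank* if all nodes are fixed. Then $\sigma=\operatorname{Ad}s$ with $s\in T$.

**1.4. Standard modules.** Let $L(\lambda)$ be the irreducible $G$-module with highest weight $\lambda$ and labels $\lambda_i$. Grade $L(\lambda)\oplus L(\sigma\lambda)$ by exchanging the summands. This gives an $\mathfrak m$-module $D(\lambda)=D(\sigma\lambda)$ with $D(\lambda)\sim L(\lambda)$.

If $\sigma\lambda=\lambda$, then $L(\lambda)$ has a grading $\tau$, unique up to sign. Both eigenspaces are $\mathfrak m$-modules. We denote by $S(\lambda)$ the one containing the highest weight vector, and by $A(\lambda)$ the other. In this case $D(\lambda)=S(\lambda)\oplus A(\lambda)$, and $A(\lambda)=0$ only for $\lambda=0$.

We call all these modules *standard*. By Clifford theory, the irreducible $\mathfrak m$-modules are the $S(\lambda)$, the $A(\lambda)$ with $\lambda\ne0$, and the $D(\lambda)$ with $\lambda\neq\sigma\lambda$. For example, let $G=H\times H$ and let $E_a$ denote the irreducible $H$-modules. Then

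$$D(b,c)\sim E_b\otimes E_c,\qquad S(a,a)\sim S^2E_a,\qquad A(a,a)\sim\Lambda^2E_a .$$

A non-zero standard module is *visible* if it has a weight in $\mathcal W_0\bar\lambda$, and *hidden* otherwise. Only modules $A(\lambda)$ can be hidden.

## 2. Existence

**2.1. A sign.** Let $w\in\mathcal W_0$ be represented by $n\in G$. For $\nu\in X$ put

$$\varepsilon(w,\nu)=\begin{cases}\lambda(n^{-1}\sigma(n))&\text{if }\nu=\bar\lambda\text{ with }\lambda\in P^\sigma,\\ 1&\text{if there is no such }\lambda.\end{cases}$$

If $v$ is a vector of weight $\lambda\in P^\sigma$ in a graded module, then

$$\tau nv=\varepsilon(w,\bar\lambda)\,n\tau v.\tag{2.1}$$

Apply this to the irreducible module with extremal weight $\lambda$. We see that $\varepsilon(w,\bar\lambda)=\pm1$ is the ratio of the eigenvalues of $\tau$ on the lines of weights $w\lambda$ and $\lambda$. Hence the condition $\varepsilon(w,\nu)=1$ defines an equivalence relation between $\nu$ and $w\nu$. It cuts each $\mathcal W_0$-orbit into at most two *classes*. In equal rank, $\varepsilon(w,\nu)=(w\nu-\nu)(s)$.

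**Theorem 2.2.** *Let $V$ be a rational $H$-module with weight multiplicities $m_V$. The following are equivalent.*

1. *For some $G$-module $E$, the homogeneous bundle with fiber $V\oplus E$ carries a symmetric structure.*
2. *$m_V(w\nu)=m_V(\nu)$ whenever $\varepsilon(w,\nu)=1$.*

The summand with fiber $E$ is the trivial bundle $M\times E$.

**Proof.** Let $\mathcal K$ be the group of finitely supported functions $X\to\mathbb Z$ that are constant on classes. For a graded module $W$,

$$m_{W^-}(\nu)=\tfrac12\big(\dim W_\nu-\operatorname{tr}(\tau|W_\nu)\big).$$

The first term is $\mathcal W_0$-invariant. The operator $\tau$ permutes the $T$-weight spaces in $W_\nu$, so only a $\sigma$-fixed weight contributes to the trace. By (2.1), the trace at $w\nu$ is $\varepsilon(w,\nu)$ times the trace at $\nu$. Thus $m_{W^-}\in\mathcal K$. Since also $m_E\in\mathcal K$, (1) implies (2).

Let $\mathcal B$ consist of the visible modules $S(\lambda)$ and $A(\lambda)$, together with one module $D(\mu)$, $\bar\mu=\nu$, for each dominant $\nu$ outside the image of $P^\sigma$. The character of a member of $\mathcal B$ is the indicator function of one class, plus terms supported on orbits with lower dominant weight. Each class occurs exactly once in this way. By triangularity, these characters form a $\mathbb Z$-basis of $\mathcal K$.

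So (2) gives graded modules with $V\oplus W_1^-\sim W_2^-$. Then $V\oplus W_1\sim W_2^-\oplus W_1^+$, and the right side is an $\mathfrak m$-module. ∎

For $V$ satisfying (2), let $n_Y(V)$, $Y\in\mathcal B$, be the coordinates of $m_V$ in this basis. Decomposing an $\mathfrak m$-module into irreducible summands gives the following.

**Corollary 2.3.** *Let $V$ satisfy (2), and let $Z$ run over the irreducible $\mathfrak m$-modules outside $\mathcal B$. The isomorphism classes of symmetric structures on the bundle with fiber $V$ correspond to the finitely supported families of integers $x_Z\geq0$ with*

$$\sum_Z x_Z\,n_Y(Z)\le n_Y(V)\qquad\text{for all }Y\in\mathcal B.$$

*In equal rank, at most one of these structures has no hidden summand.* ∎

The system is finite, since only the finitely many $Z$ with $\dim Z\le\dim V$ can occur.

**2.4. Examples.** For groups, odd spheres, $SL_{2n+1}/SO_{2n+1}$, $SL_{2n}/Sp_n$ and $E_6/F_4$, the group $\mathcal W_0$ is the Weyl group of $H$. There condition (2) always holds.

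On $\mathbb S^2$, with root $\alpha$, the line bundle of weight $\alpha$ violates (2). The bundle with weights $\pm2\alpha$ satisfies (2). It is not itself symmetric, because an $\mathfrak m$-module with the weight $2\alpha$ also has the weight $0$.

## 3. The uniqueness theorem

**3.1. The list.** Below, $U$ is the defining module of a classical group, and $U=U_1\oplus U_2$ is its decomposition for a Grassmannian. We write $\mathcal H_k$ for the harmonic part of $S^kU$, and $\Lambda_\pm$ for the halves of a middle exterior power.

A module $L(\lambda)$ in the third column stands for $D(\lambda)$ if $\lambda\ne\sigma\lambda$. Otherwise it stands for whichever of $S(\lambda)$, $A(\lambda)$ is described in the last column.

| Row | Space | Pair of modules | Common $H$-module |
|---|---|---|---|
| 1a | $\mathbb S^n$ | $\mathcal H_k,\ \mathcal H_{k+1}$ $(k\ge0)$ | $S^k\mathfrak m$ |
| 1b | $\mathbb S^n$ | $\Lambda^kU,\ \Lambda^{k+1}U$ $(2k<n)$ | $\Lambda^k\mathfrak m$ |
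| 2 | Grassmannians of $SL(U)$, $SO(U)$, $Sp(U)$ | the non-trivial constituents of $S^2U$ and $\Lambda^2U$ | $U_1\otimes U_2$ |
| 3 | $SO_{2n}/SO_{2p}\times SO_{2n-2p}$ | $\Lambda^n_+U,\ \Lambda^n_-U$ | $A(2\omega_n)$ |
| 4 | $Sp_3/Sp_1\times Sp_2$ | $L(\omega_3),\ U$ | $U_2=\mathbb C^4$ |
| 5 | $Sp_4/Sp_2\times Sp_2$ | $L(\omega_4),\ \mathfrak g$ | $\mathfrak m$ |
| 6 | $F_4/Spin_9$ | $\mathfrak g,\ L(\omega_4)$ | $\mathfrak m$ |
| 7a | $Sp_3/Sp_1\times Sp_2$ | $L(2\omega_2),\ L(\omega_1+\omega_3)$ | dimension 40 |
| 7b | $F_4/Spin_9$ | $L(2\omega_4),\ L(\omega_3)$ | dimension 144 |
| 8a | $SL_N/SO_N$, $N\ne4$ | $\mathfrak g,\ \Lambda^2U$ | $\mathfrak h$ |
| 8b | $SL_{2n}/Sp_n$ | $\mathfrak g,\ S^2U$ | $\mathfrak h$ |
| 9 | $SL_6/Sp_3$ | $\Lambda^3U,\ U$ | $U$ |
| 10 | $SL_8/Sp_4$ | $\Lambda^4U,\ \mathfrak g$ | $\mathfrak m$ |
| 11 | $SL_3/SO_3$, the group $SL_3$, $SL_6/Sp_3$, $E_6/F_4$ | $L(\omega+\sigma\omega),\ L(2\omega)$ | $S^2\mathfrak m$ |
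| 12 | a simple group | $E\boxtimes E,\ E'\boxtimes\mathbb C$ | $E'$ |
| 13 | the group $Spin_{2n}$ | $\Sigma_+\boxtimes\Sigma_+,\ \Sigma_-\boxtimes\Sigma_-$ | $\Lambda^2\Sigma_\pm$ |

- In row 1b, read $\Lambda^{k+1}_+U$ if $n=2k+1$. Rows 2–13 refer to simple spaces other than spheres.
- In row 11, $L(\omega)$ is the cubic Jordan algebra $\mathcal J$ of dimension $6,9,15,27$.
- In row 12, $E'$ is $S^2E$ or $\Lambda^2E$ and is required to be irreducible. By [Dy52] and [ZZ15, Theorems 1 and 3], up to outer automorphisms, $S^2E$ is irreducible exactly for the module $U$ of $SL_n$ and $Sp_n$. Likewise $\Lambda^2E$ is irreducible exactly for $U,S^2U,\Lambda^2U$ of $SL_n$, for $U$ of $SO_n$, and for the modules of dimension 16 and 27 of $Spin_{10}$ and $E_6$.
- In row 13, $\Sigma_\pm$ are the half-spin modules.

Each row is to be used with every identification of $(\mathfrak g,\sigma)$ with the space shown. This takes care of duality, triality and isomorphisms in low rank.

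**Theorem 3.2.** *Let $M$ be simple. Two non-isomorphic irreducible symmetric bundles over $M$ are isomorphic as homogeneous bundles if and only if they are joined by a chain of pairs from the list 3.1.*

*In particular, unless $M$ has constant curvature, all but finitely many irreducible symmetric bundles are determined among irreducible ones by their underlying homogeneous bundles. No homogeneous bundle carries more than four irreducible symmetric structures.*

The last two assertions are read off from the list. Four structures occur on the tangent bundles of $Spin_8$ and of $SO_8/SO_4\times SO_4$.

**3.3. The listed pairs have the stated property.** Row 1 is part of Lemma 4.5. Row 2 is the identity $(S^2W)^-\sim W^+\otimes W^-\sim(\Lambda^2W)^-$. In row 3 the two characters differ only at the weights $(\pm1,\dots,\pm1)$, which all take the same value at $s$.

Rows 4 and 5 follow by expanding $\Lambda^k(U_1\oplus U_2)=L(\omega_k)\oplus\Lambda^{k-2}U$. Row 6 is the pair of decompositions $52=36+16$ and $26=1+9+16$.

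For row 7 take $E=L(\omega_2)$, respectively $L(\omega_4)$. If $L,L'$ are the listed modules, then

$$S^2E=L\oplus E\oplus\mathbb C,\qquad \Lambda^2E=L'\oplus\mathfrak g.$$

Grade everything by $s$. Since $E^-\sim\mathfrak m=\mathfrak g^-$, we get $L^-\sim L'^-$.

Rows 8 and 12 are immediate. In rows 9 and 10, $\Lambda^nU$ is the sum of the primitive forms of degrees $n,n-2,\dots$. The operator $\tau$ is scalar on each summand, and $\mathfrak m$ can link distinct summands only if they are consecutive. By irreducibility the signs alternate, so $A(\omega_n)$ is the summand of degree $n-2$ for $n=3,4$.

In row 11 we have $\mathcal J\sim\mathbb C\oplus\mathfrak m$ and

$$S^2\mathcal J=L(2\omega)\oplus\mathcal J^*,\qquad \mathcal J\otimes\mathcal J^*=L(\omega+\sigma\omega)\oplus\mathfrak g\oplus\mathbb C.$$

The second module is graded by transposition with respect to the trace form. Its symmetric part is $S(\omega+\sigma\omega)\oplus\mathfrak m\oplus\mathbb C$. Hence $S(\omega+\sigma\omega)\sim S^2\mathfrak m\sim D(2\omega)$.

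Finally, in row 13 both modules are $\bigoplus_{t\ge0}\Lambda^{n-2-4t}U$.

Chapters 4–6 prove that the list is complete.

## 4. Reduction to four cases

In Chapters 4–6, $M$ is simple. A *coincidence* is a pair of non-zero, non-isomorphic standard modules with $V\sim V'$. Their highest weights are denoted by $\lambda$ and $\mu$. For the sake of induction we allow the reducible modules $D(\mu)$ with $\mu=\sigma\mu$.

**4.1. Inert nodes.** We may replace $B$ by a conjugate under $\mathcal W_0$. This changes neither the labels, nor the letter $D$, nor the property of being hidden. A fixed node $\alpha$ is *inert* if $\mathfrak g_{w\alpha}\subset\mathfrak h$ for all $w\in\mathcal W_0$. Any other fixed node can be *made odd*: we can choose $B$ so that $\mathfrak g_\alpha\subset\mathfrak m$.

In equal rank, roots of the same length are conjugate and the short roots generate $Q$. So the inert nodes, if there are any, are the long nodes of $B_n$, $C_n$ or $F_4$. (In $G_2$ the long roots span a sublattice of odd index.) In unequal rank, the fixed simple roots are $\mathcal W_0$-conjugate, so all or none of them are inert. By the classification of involutions, inert nodes therefore occur only for $\mathbb S^n$ with $n\ge4$, and for

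$$Sp_{p+q}/Sp_p\times Sp_q,\qquad F_4/Spin_9,\qquad SL_{2n}/Sp_n,\qquad E_6/F_4 .$$

In each case they are the long nodes of the folded diagram. Let $j$ be the short node adjacent to them, and let $K$ be the chain formed by them and $j$. With $j$ made odd if it is fixed, $K$ is the diagram of a sphere. For the four spaces displayed, it is $\mathbb S^4,\mathbb S^6,\mathbb S^5,\mathbb S^7$. If there are no inert nodes, put $K=\emptyset$.

Let $J$ be a connected set of nodes, not all inert, and let $\mathfrak g_J$ be the corresponding semisimple subalgebra. We always choose $B$ so that $\sigma$ is non-trivial on $\mathfrak g_J$. Then $\mathfrak m\cap\mathfrak g_J$ is a simple Lie triple system.

**Lemma 4.2.** *Let $V\sim V'$ be standard modules such that $\bar\lambda-\bar\mu$ lies in the lattice spanned by the $\bar\alpha_i$, $i\in J$. Then the standard modules for $\mathfrak g_J$ with the same letters, and with highest weights $\lambda|_J$ and $\mu|_J$, are also related by $\sim$.*

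**Proof.** They are the sums of the weight spaces of $V$ and $V'$ over the coset of this lattice through $\bar\lambda$. ∎

We refer to this as *restricting to $J$*.

**Lemma 4.3.** *Let $V\sim V'$ be standard modules. Suppose the graded modules defining them in 1.4 have dimensions $d,d'$ and Casimir eigenvalues $c=(\lambda,\lambda+2\rho)$, $c'=(\mu,\mu+2\rho)$. Then*

$$(c-c')\dim V=\frac{\dim\mathfrak m}{2\dim\mathfrak g}\,(cd-c'd').\tag{4.1}$$

*If $c>c'>0$, then $d\ge d'$, and the inequality is strict if $H$ acts non-trivially on $V$.*

**Proof.** Split the Casimir element as $C_{\mathfrak h}+C_{\mathfrak m}$. The trace form of the graded module $W$ is $\sigma$-invariant, hence proportional to the Killing form. So $\operatorname{tr}_WC_{\mathfrak m}=cd\dim\mathfrak m/\dim\mathfrak g$. Elements of $\mathfrak m$ exchange $W^+$ and $W^-$, so half of this trace comes from $W^-=V$. Thus

$$\frac{\dim\mathfrak m}{2\dim\mathfrak g}\,cd=c\dim V-\operatorname{tr}_VC_{\mathfrak h}.$$

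The last trace is the same for $V'$. It is non-negative, and positive unless $V$ is trivial. Subtracting the two identities gives (4.1). Dividing them by $c$ and $c'$ gives the inequality. ∎

**4.4. Excluded pairs.** In each of the following cases $\lambda-\mu$ is a simple root, so that $c>c'$. By Lemma 4.3, whatever the involution, none of them gives a coincidence between modules with letters $S$ or $A$. The second line will be used only with $V'$ visible, hence non-trivial.

| $\mathfrak g$ | $\lambda$ | $\mu$ | $d:d'$ |
|---|---|---|---|
| $G_2$ | $4\omega_1$ | $2\omega_1+\omega_2$ | $182:189$ |
| $G_2$ | $2\omega_2$ | $3\omega_1$ | $77:77$ |
| $\mathfrak{so}_N$, $N\ge7$ | $2e_1+2e_2$ | $2e_1+e_2+e_3$ | $2(N+1):3(N-1)$ |
| $C_3$ | $2\omega_3$ | $2\omega_2$ | $84:90$ |
| $C_4$ | $2\omega_2$ | $\omega_1+\omega_3$ | $308:315$ |
| $F_4$ | $2\omega_1$ | $\omega_2$ | $1053:1274$ |
| $A_5$ | $2\omega_3$ | $\omega_2+\omega_4$ | $175:189$ |
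| $E_6$ | $2\omega_2$ | $\omega_4$ | $2430:2925$ |

**Lemma 4.5.** *The coincidences on a sphere are those generated by row 1. In particular, on the group $\mathbb S^3=SL_2$ they are generated by*

$$S(k,k)\sim A(k+1,k+1)\quad(k\ge0),\qquad S(1,1)\sim D(2,0).\tag{4.2}$$

**Proof.** By the classical branching rule, $L(\lambda)$ is multiplicity free under $\mathfrak{so}_n$. In orthogonal coordinates its highest weights $\nu$ fill a box

$$\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots.$$

The last condition is $\lambda_r\ge\nu_r\ge-\lambda_r$ for $n=2r$, and $\lambda_r\ge\nu_r\ge|\lambda_{r+1}|$ for $n=2r+1$. The box determines $\lambda$ up to $\sigma$.

The module $D(\lambda)$ is the whole box. Since $\mathfrak m=\mathbb C^n$ links distinct points only if they are adjacent, $S(\lambda)$ and $A(\lambda)$ are the two colours of the checkerboard colouring. A colour contains no adjacent points. If a box has dimension at least two, it is the smallest box containing either colour. So a coincidence can involve only colours of segments, and boxes that are single points.

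The segments come from $\lambda=(a^k,0,\dots)$ with $1\le k\le r$. They consist of the points $(a^{k-1},x,0,\dots)$ with $0\le x\le a$, or with $|x|\le a$ if $n=2k$. The one-point boxes come from $\lambda=0$ and, for $n=2r+1$, from $\lambda=(a^r,\pm a)$.

Two colours with at least two points can agree only if they lie on the same line. For distinct $\lambda$ this forces $k=1$ and consecutive integers $a$, which is row 1a. The single points that occur more than once are the $(1^k,0,\dots)$. They come from $\Lambda^kU$ and $\Lambda^{k+1}U$, and for $k=1$ also from $\mathcal H_2$. ∎

The next lemma is due to Rajan and to Nadimpalli and Pattanayak. We include a short deduction from Rajan's theorem [Ra04]: for a simple Lie algebra, $E_b\otimes E_c$ determines the unordered pair $\{b,c\}$.

**Lemma 4.6.** *If $D(\lambda)\sim D(\mu)$, then $\mu=\lambda$ or $\mu=\sigma\lambda$.*

**Proof.** We have $\bar\lambda=\bar\mu$, so the labels at fixed nodes agree. Unless $M=SL_{2n+1}/SO_{2n+1}$, the double nodes, if any, form the diagram of a simple group, and Rajan's theorem applies.

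For $SL_{2n+1}/SO_{2n+1}$ we use induction. If $n=1$, the sum of the two labels and the dimension determine the labels up to order. For $n>1$ we may assume that all labels except the two outermost agree. By restriction to the outer node, these are equal or exchanged. Suppose they are exchanged and distinct. Rajan's theorem for the first $n-1$ nodes shows that all other labels, except possibly the central two, are symmetric. So

$$\lambda+\rho=(x,\dots,t,\dots,-y),\qquad\mu+\rho=(y,\dots,t,\dots,-x),\qquad x\ne y,$$

where $t$ is the middle coordinate and the omitted coordinates are symmetric about $0$. Equality of dimensions gives $(x-t)(y+t)=(y-t)(x+t)$. Hence $t=0$ and $\mu=\sigma\lambda$. ∎

**Proposition 4.7.** *Suppose $M$ is not a sphere. Up to exchanging $V$ and $V'$, every coincidence is of one of the following kinds.*

- **(I)** *$V=S(\lambda)$, $V'=D(\mu)$ and $\bar\lambda=\bar\mu\ne0$. Then $\lambda$ vanishes at all fixed nodes, and*
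$$\dim L(\lambda)<2\dim L(\mu).\tag{4.3}$$
- **(II)** *$V=A(\lambda)$ is hidden and $V'$ is visible. The weight $\lambda$ is supported at one node $i\notin K$, with even label if $i$ is fixed, and $\bar\mu=\bar\lambda-\bar\alpha_i$.*
- **(III)** *$V=A(\lambda)$ is hidden, $\lambda$ is supported on $K$, and $\bar\lambda-\bar\mu$ lies in the lattice spanned by $K$. Restriction to $K$ gives $(\mathcal H_2,\Lambda^2U)$, or $(\mathcal H_k,\mathcal H_{k-1})$, or $(\Lambda^kU,\Lambda^{k-1}U)$ with $1\le k\le|K|$. If $V'=D(\mu)$, then $\mu|_K=0$.*
- **(IV)** *The pair is in row 3, 5, 10 or 13.*

**Proof.** Let $\Omega$ be the set of all $\mathcal W_0$-conjugates of weights of $V$. It is the same for $V'$. If $V$ is visible, then $\bar\lambda$ is the only maximal element of $\Omega$.

*The maximal elements for a hidden module.* Let $V=A(\lambda)$ be hidden. At a fixed non-inert node $i$, the label $\lambda_i$ is even. Indeed, after $i$ is made odd, the extremal vectors $v_\lambda$ and $f_i^{\lambda_i}v_\lambda$ must have the same parity.

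Define the *steps* of $\lambda$ as follows. For each $i\notin K$ with $\lambda_i>0$, take $\beta_i=\alpha_i$. If $\lambda|_K\ne0$, take also the sum $\beta_j$ of the simple roots along $K$, from $j$ to the first node with non-zero label. At a double node choose either root. We claim that the maximal elements of $\Omega$ are the $\bar\lambda-\bar\beta_i$.

For any $w\in\mathcal W_0$, the vector $v_{w\lambda}$ lies in the eigenspace complementary to $V$, and root vectors of conjugates of inert roots preserve that eigenspace. So $\Omega$ contains no weight obtained from $\bar\lambda$ by subtracting only inert roots. Every other weight lies below some $\bar\lambda-\bar\beta_i$. To see this, consider the first non-inert operator applied in a non-zero monomial $f_{i_r}\cdots f_{i_1}v_\lambda$, and note that an operator with label $0$ can be applied only after one of its neighbours.

Conversely, $\lambda-\beta_i$ is a weight of $L(\lambda)$. If $i$ is double, $\tau$ exchanges it with $\lambda-\sigma\beta_i$, so its restriction is a weight of $V$. If $i$ is fixed, it is a weight of $V$ once $i$ is made odd. Finally, the $\bar\lambda-\bar\beta_i$ are pairwise incomparable. This proves the claim.

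*Both modules are visible.* Then $\bar\lambda=\bar\mu$. By Lemma 4.6, and since $S(\lambda)\not\sim A(\lambda)$, exactly one letter is $D$. The other module has the weight $\bar\lambda$, so its letter is $S$, for every choice of $B$. Restriction to $K$ and to each fixed non-inert node shows, by Lemma 4.5, that $\lambda$ vanishes at fixed nodes. The vector $\mu-\lambda$ is non-zero and anti-invariant under $\sigma$. Hence $c'=c+|\mu-\lambda|^2$, and Lemma 4.3 gives (4.3). This is (I).

*Only $V$ is hidden.* Then $\lambda$ has a single step $\beta_i$, and $\bar\mu=\bar\lambda-\bar\beta_i$. This is (II) if $i\notin K$, and (III) by Lemma 4.5 if $i=j$.

*Both modules are hidden.* Modulo inert roots, the steps at different nodes are distinct members of a basis. If there were two steps, comparing their differences would show that the maximal elements for $\lambda$ and $\mu$ match node by node. One of these nodes is not $j$, and this gives $\lambda=\mu$. So each weight has one step, and

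$$\bar\lambda-\bar\beta_i=\bar\mu-\bar\beta'_{i'}.\tag{4.4}$$

If $i=i'$, then $i=j$ and we are in (III). Let $i\ne i'$. Note that $\bar\lambda$ and $\bar\mu$ are even on the folded coroots of all non-inert nodes.

Suppose first that $K=\emptyset$, and evaluate (4.4) on the folded simple coroots. One of the two Cartan integers of an edge is odd, so $i$ and $i'$ are not adjacent. It follows that both folded labels are $2$, and that $\bar\alpha_i,\bar\alpha_{i'}$ agree on all other simple coroots. Thus $i,i'$ are the fork of $D_n$ with $n\ge3$, or the ends of $B_3$.

For $D_n$, the group case is row 13. In equal rank, all conjugates of $2\omega_n$ and $2\omega_{n-1}$ must take the same value at $s$. Then $s^2=1$ on $U$, which is row 3.

For $B_3$ there is no coincidence. On $SL_7/SO_7$ the folded label at the short node is divisible by $4$. On the group $Spin_7$ the dimensions are $21$ and $28$. On $SO_{p+q}/SO_p\times SO_q$ with $(p,q)=(2,5),(3,4),(3,5)$, the module $A(2\omega_1)$ has dimension $10,12,15$, while the two parts of $\Lambda^3U$ have dimensions $15+20$, $16+19$, $25+31$.

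Now suppose that $K\neq\emptyset$. The short nodes form a diagram of type $A$, and $\bar\alpha_i-\bar\alpha_{i'}$ is even on all its coroots. So $i,i'$ are the ends of $A_3$, and the folded diagram is $C_4$. Taking $i=1$, equation (4.4) reads

$$(2k-1,1,0,0)=(a,a,a-1,b\pm1),\qquad\text{where }\bar\mu=(a,a,a,b).$$

Hence $\bar\lambda=(2,0,0,0)$ and $\bar\mu=(1,1,1,1)$. In unequal rank this is row 10. In equal rank the two weights must agree at $s$, which gives row 5. ∎

## 5. Spaces of equal rank

In 5.1–5.3, $M$ has equal rank and is not a sphere, and $V,V'$ are irreducible. The letter $D$ is then not needed, so only (II) and (III) remain.

**5.1. Comparing multiplicities.** Put

$$\Gamma=\{\gamma\in Q:\ (w\gamma)(s)=1\text{ for all }w\in\mathcal W\}.$$

This lattice contains $2Q$ and the inert roots, and no conjugate of a non-inert simple root. It is $\mathcal W$-stable, so $\langle\gamma,\alpha_p^\vee\rangle$ is even for $\gamma\in\Gamma$ and every non-inert node $p$.

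Both $V=A(\lambda)$ and $V'$ are the eigenspaces of $s$ for the eigenvalue $-\lambda(s)$, and all conjugates of $\lambda$ agree at $s$. Weyl invariance of multiplicities therefore gives:

$$\text{if }\gamma\in Q\setminus\Gamma,\text{ then }\lambda-\gamma\text{ has the same multiplicity in }L(\lambda)\text{ and }L(\mu).\tag{5.1}$$

For $p\notin J$, the *$p$-layer* of $L(\lambda)$ is the sum of its weight spaces in $\lambda-\alpha_p+\mathbb ZJ$. As a $\mathfrak g_J$-module it is

$$L_J(\lambda)\otimes L_J(-\alpha_p),\quad\text{with the Cartan component removed if }\lambda_p=0.\tag{5.2}$$

This follows by presenting $L_{J\cup\{p\}}(\lambda)$ as the quotient of a parabolic Verma module by the submodule generated by $f_p^{\lambda_p+1}v_\lambda$.

**5.2. Case (II).** Here $\lambda=a\omega_i$ with $a$ even, and $\mu=\lambda-\alpha_i$. Let $p$ be a neighbour of $i$. Put $e=-\langle\alpha_p,\alpha_i^\vee\rangle$ and $J=\{i\}$. The roots $\alpha_p$ and $\alpha_p+\alpha_i$ are not in $\Gamma$, so the two $p$-layers agree by (5.1). By (5.2),

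$$ae=(a-1)(e+1),\qquad\text{that is,}\qquad a=e+1.$$

Both possibilities in $G_2$ are excluded by 4.4. Thus $\lambda=2\omega_i$, and no neighbour of $i$ is longer than $i$.

Suppose $i$ is not an end node. If it has a shorter neighbour, it is the middle of a $B_3$, which 4.4 excludes. So it is the middle of a subdiagram $J=A_3=D_3$.

Suppose $i$ is an end node. If $\mathfrak g$ is of type $A$, we have row 2. Otherwise follow the diagram from $i$ through the first fork or double edge. This gives a subdiagram $J$ of type $D_r$, $B_r$ or $C_r$ with first node $i$.

In all these cases $L_J(\lambda)$ and $L_J(\mu)$ are the non-trivial constituents of $S^2U$ and $\Lambda^2U$. For $C_r$ and $D_r$ their zero weight spaces have dimensions $r$ and $r-1$, in some order. Then (5.1) gives $2e_1\in\Gamma$, in the coordinates of $J$.

*Type $D_r$.* A non-inert node joined by a simple edge to an end of the fork would pair oddly with $2e_1$. For $r\geq4$ it follows that $J$ is the whole diagram. For $r=3$, a fourth node would give $B_4$, $C_4$ or $D_4$, all excluded by 4.4. So $\mathfrak g=\mathfrak{so}_{2r}$. Since $2e_1\in\Gamma$, we have $s^2=1$ on $U$, and this is row 2.

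*Type $B_r$.* If $J$ is the whole diagram, this is row 2. Otherwise $J$ extends to $C_3$ or to $F_4$, and 4.4 applies.

*Type $C_r$, $r\ge3$.* The long root $2e_1$ lies in $\Gamma$, so the long nodes are inert. This is row 2 if $\mathfrak g=C_r$, and row 7b if $\mathfrak g=F_4$.

**5.3. Case (III).** Here $\mathfrak g=C_n$ with $n\ge3$, or $\mathfrak g=F_4$. The pair $(\mathcal H_2,\Lambda^2U)$ is excluded by the lines $C_3$ and $F_4$ of 4.4.

In the other cases $\lambda-\mu$ is a short root of $K$. Let $p\notin K$ be the node next to $j$. Then $\lambda_p=0$ and $\mu_p=1$. Modulo $\Gamma$, each element of $\alpha_p+\mathbb ZK$ is congruent to one of the short roots $\alpha_p$, $\alpha_p+\alpha_j$. So the $p$-layers over $K$ agree.

The module $L_K(-\alpha_p)$ is the spin module $\Sigma$, and $\mathcal H_k\otimes\Sigma$ has exactly two components for $k\ge1$. For the pair $(\mathcal H_k,\mathcal H_{k-1})$, formula (5.2) shows that the first layer is irreducible, while the second is $\mathcal H_{k-1}\otimes\Sigma$. Hence $k=1$.

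There remain the pairs $(\Lambda^kU,\Lambda^{k-1}U)$:

$$C_n:\ (\omega_n,\omega_{n-2}),\ (2\omega_{n-1},\omega_{n-2}+\omega_n);\qquad F_4:\ (\omega_1,\omega_4),\ (\omega_2,\omega_1+\omega_4),\ (2\omega_3,\omega_2+\omega_4).$$

For $C_3$ these are rows 4 and 7a, and the first pair for $F_4$ is row 6.

Consider $(\omega_n,\omega_{n-2})$ with $n\ge4$. On the subdiagram $C_4$, the zero weight has multiplicities $2$ and $3$. So $e_{n-3}+\dots+e_n\in\Gamma$. This forces $n=4$ and $H=Sp_2\times Sp_2$, and the pair is given by rows 5 and 2.

For the three remaining pairs we apply (4.1), after restricting the first to $C_4$. We use the standard orthonormal coordinates.

| $\mathfrak g$ | $\lambda,\ \mu$ | $d,\ d'$ | $c,\ c'$ | $\dim V/\dim\mathfrak m$ |
|---|---|---|---|---|
| $C_4$ | $2\omega_3,\ \omega_2+\omega_4$ | $825,\ 792$ | $48,\ 44$ | $33/2$ |
| $F_4$ | $\omega_2,\ \omega_1+\omega_4$ | $1274,\ 1053$ | $36,\ 32$ | $117/4$ |
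| $F_4$ | $2\omega_3,\ \omega_2+\omega_4$ | $19448,\ 19278$ | $54,\ 52$ | $459/2$ |

In each case the non-trivial central element of every simple factor of $H$ acts on $V$ by $-1$. Counting Weyl orbits of weights, we find that $\dim V$ is divisible by $16$ for $H=Spin_9$ or $Sp_2\times Sp_2$, where $\dim\mathfrak m=16$. It is divisible by $4$ for $H=Sp_1\times Sp_3$, where $\dim\mathfrak m=12$. This contradicts the last column. Theorem 3.2 is proved in equal rank.

For most of these spaces the relations between reducible bundles can be described as well.

**Theorem 5.4.** *Let $M$ be simple of equal rank, without inert nodes. Every integral linear relation between the $H$-characters of irreducible $\mathfrak m$-modules is an integral combination of the relations $(S^2W)^-\sim(\Lambda^2W)^-$, with $W$ irreducible.*

**Proof.** A hidden module has even labels, as seen in the proof of Proposition 4.7. So it is $A(2\kappa)$ for some dominant $\kappa$. The relation for $W=L(\kappa)$ contains $A(2\kappa)$ once, and otherwise only modules with lower highest weight. By induction, these relations remove all hidden terms from a given relation. What remains is zero, because the visible irreducible modules form the basis $\mathcal B$. ∎

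## 6. Spaces of unequal rank

The remaining simple spaces are the groups of rank at least two, $SL_N/SO_N$, the spaces $SO_{p+q}/SO_p\times SO_q$ with $p,q\ge3$ odd, $E_6/Sp_4$, $SL_{2n}/Sp_n$ with $n\geq 3$, and $E_6/F_4$. Except in 6.4, we treat all coincidences between standard modules.

**6.1. Groups.** *Case (I).* Here $S^2E_a\cong E_b\otimes E_c$ with $b+c=2a$. By (4.2), all labels of $a$ are $0$ or $1$, and $b,c$ have disjoint supports. If $b$ or $c$ is zero, we have row 12.

Otherwise restrict to a shortest chain joining the two supports, say with $r$ nodes. This gives

$$S^2E_{\omega_1+\omega_r}\cong E_{2\omega_1}\otimes E_{2\omega_r}.$$

Removing either end of the chain leaves an irreducible symmetric square. By the classification quoted in 3.1, the chain is $A_r$, $B_2$, $G_2$ or $B_3$. In the last three cases the dimensions are

$$136\ne140,\qquad2080\ne2079,\qquad1176\ne945.$$

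For $A_r$, with $N=r+1$, the dimensions are $N^2(N^2-1)/2$ and $N^2(N+1)^2/4$. So $r=2$, and for $H=SL_3$ we have row 11.

Suppose this $A_2$ had a third node attached. By what has just been shown, the new edge is an $A_2$, or a $C_2$ with label $0$ at the long node. In rank three this leaves $A_3$ with $a=(1,1,0)$ or $(1,1,1)$, and $C_3$ with $a=(1,1,0)$. Adjacent nodes of the support of $a$ belong to different factors. The dimensions are

$$210\ne200,\qquad2080\ne1680,\qquad2080\ne1890.$$

*Case (II).* Here $V=\Lambda^2E_a$ with $a=k\omega_i$. Suppose first that $V'=S^2E_b$. Then $\alpha_i=2(a-b)$, so $\alpha_i$ is the long simple root of $C_n$. On every subdiagram containing $i$ we need $\dim E_a-\dim E_b=1$. On $C_2$ this difference is $(k+1)(k+2)(3-2k)/6$, so $k=1$. On $C_3$ it is then $0$. We are left with $\Lambda^2\mathbb C^5\cong S^2\mathbb C^4$ for $Sp_2$, which follows from row 12.

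Now let $V'=E_b\otimes E_c$, with $b+c=2a-\alpha_i$. If $b$ or $c$ is zero, we have row 12. Suppose that neither is. By (4.2), $k\le2$.

If $k=2$, we may assume $b_i=2$ and $c_i=0$. Restrict to $i$ and a neighbour in the support of $c$. The dimension of $V$ is then less than the smallest possible dimension of $V'$:

$$A_2:\ 15<18;\qquad B_2:\ 45<50,\ \ 91<140;\qquad G_2:\ 351<378,\ \ 2926<5103.$$

If $k=1$, then $b$ and $c$ are supported on neighbours of $i$. If their supports meet, we restrict to $B_2$ or $G_2$ and get $10\ne16$ or $91\ne189$. If not, we restrict to $A_3$, $B_3$ or $C_3$ with middle node $i$, and get $15\ne16$, $210\ne245$ or $91\ne84$.

**6.2. Some modules for $SL_N$.** Let $H=SO_N$. Let $(E,E')$ be $(S^kU,S^{k-1}U)$, or $(\Lambda^kU,\Lambda^{k-1}U)$ with $2k\le N$. Contraction maps $E\otimes E^*$ onto $E'\otimes E'^*$, and its kernel is the Cartan component $L(\lambda)$. Identify $E^*$ with $E$ by the invariant form. The flip is then a grading that fixes the highest weight vector and commutes with the contraction. Hence

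$$A(\lambda)\oplus\Lambda^2E'\sim\Lambda^2E,\qquad S(\lambda)\oplus S^2E'\sim S^2E.\tag{6.1}$$

For symplectic $H$ the contraction anticommutes with the flip, and (6.1) holds with $\Lambda^2E'$ and $S^2E'$ exchanged.

We have $\Lambda^2S^2U=L(2\omega_1+\omega_2)$ and $\Lambda^2\Lambda^2U=L(\omega_1+\omega_3)$. For both kinds of $H$ it follows that

$$\dim A(2\omega_1+2\omega_{N-1})<\dim L(2\omega_1+\omega_2)\le\dim L(2\omega_1+\omega_{N-2})\quad(N\ge4),\tag{6.2}$$

$$\dim A(\omega_2+\omega_{N-2})<\dim L(\omega_1+\omega_3)\le\dim L(\omega_1+\omega_{N-3})\quad(N\ge6).\tag{6.3}$$

By Pieri's rule, the differences in the two weak inequalities are $3\binom{N+1}4-(N^2-1)$ and $\binom N4-\binom N2$.

Now consider case (II) with $\lambda=k(\omega_i+\omega_{N-i})$ and $N'=N-2i+2\ge5$. The weight $\bar\mu$ has coefficient $1$ at the double node $i+1$, so $V'=D(\mu)$. By (4.2), either $k=1$, or $k=2$ and the labels of $\mu$ at $i$ are $2$ and $0$. Restrict to the central $SL_{N'}$. Then (6.2) excludes $k=2$. For $k=1$ we get $A(\lambda)\sim\Lambda^2U$, which forces $H$ to be orthogonal. Finally, (6.3) for $SL_{N'+2}$ excludes $i\ge2$. So *this case gives only row 8a.*

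**6.3. The spaces $SL_N/SO_N$.** We write weights by their labels.

*The case $N=3$.* By (6.1),

$$\dim S(k,k)=\tfrac12(k+1)(k^2+2k+2),\qquad\dim A(k,k)=\tfrac12k(k+1)(k+2).$$

In (I), the weight $\bar\lambda-\bar\alpha_1$ has multiplicity one in $S(k,k)$. So one label of $\mu$ vanishes, and $\dim V'=(k+1)(2k+1)$. This gives $k=2$, which is row 11.

In (II), $V'=D(b,c)$ with $b+c=2k-1$, of dimension $\frac12(b+1)(c+1)(2k+1)$. So $2k+1$ divides $k+2$. This gives $k=1$, which is row 8a.

*Case (I) for $N\ge4$.* Consider the innermost node in the support of $\lambda$. It is double. If its two roots are not adjacent, its label is $1$ by (4.2). Restricting to the central subdiagram that it bounds gives $S^2_0U\sim S^2U$, which is false.

So $N$ is odd, and the central labels of $\lambda$ and $\mu$ may be taken to be $(2,2)$ and $(4,0)$. Restrict to $SL_5$. If $\lambda=(0,2,2,0)$, then $\mu=(0,4,0,0)$, and the dimensions are $1176$ and $490$. If $\lambda=(1,2,2,1)$, of dimension $12000$, then $\mu=(2,4,0,0)$ or $(0,4,0,2)$, of dimension $3150$ or $4725$. All of these contradict (4.3).

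*Case (II) for $N=4$.* Let $\lambda=(k,0,k)$. If $V'=D(\mu)$, then (4.2) and (6.2) leave only

$$A(1,0,1)\sim D(0,1,0),\tag{6.4}$$

where $V'$ is reducible. Otherwise $\mu=(k-1,1,k-1)$. All $\sigma$-fixed weights of $L(\mu)$ are odd on $\alpha_2^\vee$, so (2.1) for the reflection in $\alpha_2$ shows that $\operatorname{tr}\tau=0$. Thus

$$\dim V'=\tfrac16k^2(k+1)(k+2)^2,\qquad\dim V=\tfrac1{24}k(k+1)(k+2)(2k^2+9k+13).$$

Equality would give $2k^2-k=13$, which has no integer solution.

Let $\lambda=(0,a,0)$ with $a$ even. If $V'=D(\mu)$, restriction to the fixed node gives $a=2$. Then $\dim V=9$, while $\dim V'$ is $10$ or $15$. So $V'$ has letter $S$ or $A$, and $\mu=(1,a-2,1)$. Lemma 4.3 gives $(a+2)^2>4(a^2-1)$. Hence $a=2$, which is row 2 for $SO_6/SO_3\times SO_3$.

*Case (II) for $N\geq5$.* Three positions of $i$ are not covered by 6.2.

- If $i$ is the central fixed node, the case $N=4$ gives $\lambda=2\omega_i$ and $\mu=\lambda-\alpha_i$, with a letter other than $D$. The line $A_5$ of 4.4 excludes this.
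- If $i$ is next to the central fixed node, we are in the situation (6.4). Then (6.3) for $SL_6$ excludes it.
- If $i$ is the central double node, the case $N=3$ gives the labels $(1,1)$. On $SL_5$ we get $\dim V=35$ from (6.1), while $\dim V'$ is $40$ or $45$.

**6.4. Odd Grassmannians and $E_6/Sp_4$.** Here we assume that $V$ and $V'$ are irreducible. There are no inert nodes.

Let $M=SO_{p+q}/SO_p\times SO_q$ with $p,q\ge3$ odd and $p+q=2n+2\ge8$. The node $n$ is double and the others are fixed. With $n-1$ made odd, the last two nodes give $SL_4/SO_4$. By 6.3, case (I) would force $\lambda=0$. In case (II), $i=n$ would make $V'$ reducible, by (6.4).

For $i<n$ we have $\lambda=2\omega_i$ and $\mu=\lambda-\alpha_i$. This follows from 6.3 if $i=n-1$. If $i<n-1$, then $\mu$ vanishes at the double node, and we apply 5.2 to an $A_2$ of fixed nodes. Now $i=1$ is row 2, and $i\ge2$ is excluded by the line $\mathfrak{so}_N$ of 4.4.

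Let $M=E_6/Sp_4$. With $\alpha_4$ made odd, the subdiagram $A_5$ gives $SL_6/SO_6$. So (I) is again impossible. In (II), if $i=2$, then 5.2 for the two fixed nodes gives $(\lambda,\mu)=(2\omega_2,\omega_4)$, which 4.4 excludes. If $i\ne2$, then 6.3 gives $\lambda=\omega_1+\omega_6$ and $V'=D(\omega_3)\sim\Lambda^2\mathcal J$, where $\mathcal J=L(\omega_1)$. Grade

$$\mathcal J\otimes\mathcal J^*=L(\lambda)\oplus\mathfrak g\oplus\mathbb C$$

by the flip, as in 6.2. The summand $\mathfrak g$ meets both eigenspaces. Hence $A(\lambda)$ is a proper submodule of $\Lambda^2\mathcal J$, a contradiction.

**6.5. The spaces $SL_{2n}/Sp_n$ and $E_6/F_4$.** Case (II) is excluded by 6.2, applied for $E_6$ to the subdiagram $A_5$.

*Case (I).* For $SL_{2n}$, the weight $\lambda$ is supported on the double nodes, which form the diagram of the group $SL_n$. By 6.1 there are three possibilities, up to replacing $\mu$ by $\sigma\mu$.

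- $(\lambda,\mu)=(\omega_1+\omega_{2n-1},2\omega_1)$. This is row 8b.
- $(\lambda,\mu)=(\omega_{n-1}+\omega_{n+1},2\omega_{n-1})$. For $n=3$ this is row 11. On $SL_8$ the dimensions are $2352$ and $1176$, contradicting (4.3).
- $n=3$, $\lambda=(1,1,0,1,1)$ and $\mu=(2,0,0,2,0)$. The dimensions $3675$ and $1800$ contradict (4.3).

For $E_6$, restriction to $A_5$ leaves $(\omega_1+\omega_6,2\omega_1)$ and $(\omega_3+\omega_5,2\omega_3)$. The first pair is row 11. The second has dimensions $70070$ and $34398$, contradicting (4.3).

*Case (III).* The pair $(\mathcal H_2,\Lambda^2U)$ is excluded by the lines $A_5$ and $E_6$ of 4.4. In the other cases $\bar\lambda-\bar\mu$ is a short root of $K$. So $\bar\mu$ has coefficient $1$ at the double node next to $K$. Hence $V'=D(\mu)$, and therefore $\mu|_K=0$.

For $SL_{2n}$ we obtain $(\omega_n,\omega_{n-2})$. This is row 9 if $n=3$. For $n\ge4$, restriction to $SL_8$ gives $\dim V=27$ and $\dim V'=28$. For $E_6$ we obtain $(\omega_2,\omega_1)$, with $\dim V=26$ and $\dim V'=27$.

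This completes the proof of Theorem 3.2. ∎

## 7. Products

**Theorem 7.1.** *Let $M=M_1\times\dots\times M_r$ with simple factors. Two non-isomorphic irreducible $\mathfrak m$-modules satisfy $V\sim V'$ exactly in the following cases.*

1. *Both come from the same factor and are related as in Theorem 3.2.*
2. *They are the one-dimensional summands of $U$ for two different sphere factors.*
3. *$V=D(\lambda)$ and $V'=D(\mu)$, and on each factor $\mu^{(t)}$ is $\lambda^{(t)}$ or $\sigma\lambda^{(t)}$.*

The factors are those of $\mathfrak m$, so this also covers real spaces that split only after complexification.

**Proof.** The three conditions are clearly sufficient. Call $\{t:\lambda^{(t)}\ne0\}$ the support of $V$. If it has at least two elements, then $V$ contains $L(\lambda^{(t)})$ as an $H_t$-module for every $t$.

Suppose $H$ acts trivially on $V$. Then the support has at most one element. An irreducible $G$-module has at most one line of $H$-fixed vectors, by Cartan's theorem. So $V\sim S(0)$, and likewise for $V'$. Theorem 3.2 gives (1) or (2).

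Otherwise the support is the set of $t$ for which $H_t$ acts non-trivially, so it is the same for $V'$. If it has one element, we are in case (1).

Suppose it has more. Fix $t$ in the support, and regard the character of $V$ as a tensor with respect to $H_t$ and the product of the other factors. For the letter $D$ it has rank one. For $S$ or $A$ it has rank two, because the two eigenspaces of a non-trivial $L(\lambda)$ have linearly independent characters. So both letters are $D$, or neither is.

If both are $D$, then $L(\lambda^{(t)})\sim L(\mu^{(t)})$ for all $t$, and Lemma 4.6 gives (3). If neither is, the highest $H_t$-weights show that $\lambda^{(t)}=\mu^{(t)}$ for all $t$. Since $S(\lambda)\not\sim A(\lambda)$, the modules $V$ and $V'$ would then be isomorphic. ∎

**7.2. Final comments.** For a simple Lie algebra, Lemma 4.5, Proposition 4.7 and Section 6.1 complete Rajan's theorem for two factors. They determine all isomorphisms among symmetric squares, exterior squares and tensor products of two irreducible modules. In particular, the only symmetric or exterior square of an irreducible module that is a tensor product of two non-trivial irreducible modules is

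$$S^2(\mathfrak{sl}_3)\cong S^2U\otimes S^2U^*.$$

Some questions remain. The closed criterion of Theorem 2.2 is a stable one. Without stabilization we have only the finite system of Corollary 2.3, and no closed formula for its number of solutions. For real vector bundles, Theorems 3.2 and 7.1 apply when the complexifications are irreducible; the other cases would require comparing sums of two modules. Finally, complete reducibility is used throughout, so nothing is claimed for spaces that are not semisimple.
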